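\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}
\title{A short proof of the positive codegree threshold\\ for Hamilton cycles in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mycroft and Z\'arate-Guer\'en determined asymptotically, for all $k \geq 3$ and $1 \leq \ell \leq k-1$, the minimum positive codegree that forces a Hamilton $\ell$-cycle in a $k$-uniform hypergraph without isolated vertices. We give a short proof of their theorem which needs no regularity, blow-ups or fractional matchings. The only result we quote is Hoeffding's inequality. The main idea is to cut the vertex set into a row of random blocks and to cover what is left of each block greedily, with the help of the next one.
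\end{abstract}

\section{Introduction}

Dirac's theorem~\cite{Dirac} says that a graph on $n \geq 3$ vertices is Hamiltonian as soon as all its degrees are at least $n/2$. To look for a similar statement about $k$-graphs ($k$-uniform hypergraphs) one must choose a notion of degree and a notion of cycle, and different choices lead to very different thresholds.

The degree of a set of vertices in a $k$-graph $H$ counts the edges that include it, and the \emph{minimum codegree} $\delta(H)$ is the least degree of a $(k-1)$-set. A lower bound on $\delta(H)$ allows paths to be built vertex by vertex, but for $k \geq 3$ a single pair of vertices lying in no edge destroys any such bound. The \emph{minimum positive codegree} $\delta^+(H)$, which is the least non-zero degree of a $(k-1)$-set, has the same advantage without this defect. It takes no notice of isolated vertices, so these have to be excluded separately.

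The cycles we consider are \emph{$\ell$-cycles}, where $1 \leq \ell \leq k-1$. Such a cycle is given by a cyclic ordering $v_1, \dots, v_N$ of distinct vertices, with $N$ a multiple of $k-\ell$. Its edges are the sets of $k$ cyclically consecutive vertices that start at a position congruent to $1$ modulo $k-\ell$. All our cycles have at least $2k$ vertices, so successive edges share exactly $\ell$ vertices. An $\ell$-cycle in $H$ is \emph{Hamilton} if it uses every vertex of $H$. The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Mycroft and Z\'arate-Guer\'en~\cite{MZ}] \label{main}
Let $k \geq 3$, $1 \leq \ell \leq k-1$ and $\alpha > 0$. There is an $n_0$ such that, whenever $n \geq n_0$ is a multiple of $k-\ell$, every $n$-vertex $k$-graph $H$ without isolated vertices that satisfies
$$\delta^+(H) \geq \left(1 - \frac{1}{\floor{\frac{k}{k-\ell}}(k-\ell)} + \alpha\right) n$$
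has a Hamilton $\ell$-cycle.
\end{theorem}

Our proof treats all $k$ and $\ell$ together. It also shows that one may take $n_0 = \max\{n_1, \alpha^{-4k}\}$, where $n_1$ depends only on $k$.

\subsection{Connection to previous work}

\subsubsection{Minimum codegree conditions for Hamilton cycles}
Katona and Kierstead~\cite{KK} began the study of codegree conditions for tight Hamilton cycles, which are the case $\ell = k-1$. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06, RRS08} showed that $\delta(H) \geq n/2 + o(n)$ suffices, and in doing so developed the absorbing method. When $k-\ell$ does not divide $k$, the threshold for Hamilton $\ell$-cycles drops to $n/(\lceil \frac{k}{k-\ell} \rceil (k-\ell)) + o(n)$. This was proved by K\"uhn, Mycroft and Osthus~\cite{KMO}, following special cases in~\cite{HS, KKMO, KO}. More recently Lang and Sanhueza-Matamala~\cite{LS1, LS2} have built general frameworks for such problems, in which covers by blow-ups take the place of regularity and absorption.

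\subsubsection{Minimum positive codegree conditions}
The parameter $\delta^+$ is due to Balogh, Lemons and Palmer~\cite{BLP}. Halfpap and Magnan~\cite{HM} applied it to spanning structures, and proved the case $(k,\ell) = (3,1)$ of Theorem~\ref{main}. Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILMPS} conjectured that $\delta^+(H) \geq (1-1/k)n$ suffices for a tight Hamilton cycle.

We know of two earlier approaches to Theorem~\ref{main} for general $k$ and $\ell$. The original proof~\cite{MZ} uses randomly selected absorbers together with an almost spanning collection of paths. To find the paths it applies the weak hypergraph regularity lemma, transfers the degree condition to the cluster hypergraph by a cleaning lemma from~\cite{HLP}, obtains a weighted fractional matching from Farkas' lemma, and then arranges for all its weights to be small. Letzter and Ranganathan~\cite{LR} proved a stronger theorem, in which $\alpha n$ is replaced by $-(k-3)$ for all $(k,\ell) \neq (3,1)$, and so settled the conjecture above for large $n$. Their proof is much longer. It replaces regularity by the blow-up tilings of Lang~\cite{Lang}, and it retains the weighted fractional matchings and Farkas' lemma.

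\subsection{Discussion}

The new idea is easiest to see for matchings. Suppose that $\delta^+(H) \geq (1 - 1/k + \alpha)n$, and split the vertices at random into large blocks of size $kq$. Then any proper subset of an edge can be extended, towards an edge, by all but fewer than $q$ vertices of each block. Take a block $B$ and \emph{any} $q$ vertices outside it, and grow each of them into an edge by adding $k-1$ unused vertices of $B$. We never get stuck, since at least $q$ vertices of $B$ are always unused. At the end exactly $q$ vertices of $B$ remain. We have no control over which they are, but we need none, as they can be covered in the same way using the next block. Continuing along the row of blocks gives an almost perfect matching.

In Section~\ref{sec:tiling} we run this procedure with long paths in place of edges. It replaces all of the regularity and linear programming in~\cite{MZ}, and we have not seen it used for this problem before. Passing uncovered vertices on to a fresh random set is reminiscent of the cover-down step of iterative absorption (see~\cite{BGKLMO}), although our blocks do not shrink.

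The remaining ingredients are adapted from earlier work, and we prove each of them in full. The division into connecting, absorbing and path tiling, and the use of a random reservoir, go back to~\cite{RRS06, RRS08}. The greedy arguments behind Lemmas~\ref{connecting} and~\ref{absorbing} come from~\cite{MZ}. However, we absorb only the vertices of a reservoir fixed in advance, as in the method of Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP}, and this removes the need to count absorbers and select them at random. Lemma~\ref{longpath} uses a standard deletion argument for finding long paths (see~\cite{RRS08, MZ}). It also uses two ideas from~\cite{MZ}: growing an edge from one prescribed vertex, and spacing such vertices along a path so that each edge has exactly one. We do not recover the sharper bound of~\cite{LR}.

\subsection{Notation and preliminaries}

Throughout the proof $k$, $\ell$, $\alpha$, $n$ and $H$ are as in Theorem~\ref{main}, and we write
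$$V := V(H), \qquad d := k-\ell, \qquad s := \floor{k/d} d.$$
We assume that $n$ is large in terms of $k$ and that $\alpha \geq n^{-1/(4k)}$. This accounts for the value of $n_0$ given above. We need two facts about $s$.

\begin{obs} \label{arith}
\leavevmode
\begin{enumerate}[label=(\alph*), noitemsep]
\item We have $2 \leq \ceil{k/d} \leq s \leq k$.
\item For each integer $j \geq 0$, exactly one of $jd+1, \dots, jd+k$ is divisible by $s$.
\end{enumerate}
\end{obs}

\begin{proof}
In (a) only the middle inequality needs comment. It is an equality if $d=1$, and otherwise $s \geq 2\floor{k/d} \geq \ceil{k/d}$. For (b), the multiples of $d$ in the given range are $jd+d, jd+2d, \dots, jd+s$, and exactly one of these is divisible by $s$.
\end{proof}

A \emph{face} is a subset of an edge of $H$, and it is \emph{proper} if it has fewer than $k$ vertices. Since $H$ has no isolated vertices, the empty set and all singletons are faces. For a proper face $S$, let $N(S)$ be the set of all $v \in V \setminus S$ such that $S \cup \{v\}$ is a face. Any such $S$ lies in a face $T$ of size $k-1$, and $N(T) \subseteq N(S)$. So the degree condition gives
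\begin{equation} \label{degree}
|V \setminus N(S)| \leq (1/s - \alpha) n \quad \text{for every proper face } S.
\end{equation}
In particular $\alpha \leq 1/s$. Call a set $B \subseteq V$ \emph{good} if
$$|B \setminus N(S)| \leq (1/s - \alpha/2)|B| \quad \text{for every proper face } S.$$
We find good sets using Hoeffding's inequality for sampling without replacement.

\begin{theorem}[{\cite[Theorems 1 and 4]{Hoeffding}}] \label{hoeffding}
Let $Y$ be a subset of a finite set $W$, let $B$ be a uniformly random $m$-subset of $W$, and let $\lambda > 0$. Then $|B \cap Y| \geq (|Y|/|W| + \lambda)m$ with probability at most $\exp(-2\lambda^2 m)$.
\end{theorem}

\begin{proposition} \label{blocks}
If $W \subseteq V$ has $|W| \geq (1-\alpha/4)n$, and $m$ is an integer with $\sqrt{n} \leq m \leq |W|$, then $W$ contains $\floor{|W|/m}$ disjoint good sets of size $m$.
\end{proposition}

\begin{proof}
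Choose $\floor{|W|/m}$ disjoint $m$-subsets of $W$ uniformly at random. Let $B$ be one of them and let $S$ be a proper face. By~\eqref{degree}, the proportion of $W$ lying outside $N(S)$ is at most $(1/s-\alpha)/(1-\alpha/4) \leq 1/s - 3\alpha/4$. So by Theorem~\ref{hoeffding} the probability that $|B \setminus N(S)| > (1/s - \alpha/2)m$ is at most $\exp(-\alpha^2 m/8) \leq \exp(-n^{1/3}/8)$. A union bound over the at most $n^{k+1}$ pairs $(B,S)$ finishes the proof.
\end{proof}

It is convenient to work with paths whose last edges may be incomplete. The \emph{windows} of a sequence $z_1, \dots, z_h$ of distinct vertices are the sets
$$\{z_i : jd < i \leq \min(jd+k, h)\}, \qquad j = 0, 1, 2, \dots.$$
The sequence is a \emph{segment} if all its windows are faces. It is \emph{tight} if every set of at most $k$ consecutive terms is a face. Every tight sequence is a segment, and in particular so is every single vertex. We denote concatenation of sequences by juxtaposition, and write $V(P)$ for the set of terms of a sequence $P$.

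\subsection{Optimality of Theorem~\ref{main}}

The following example from~\cite{HM, MZ} shows that the constant $1 - 1/s$ cannot be lowered. Take $n$ vertices, fix a set $I$ of $\ceil{n/s}+1$ of them, and let the edges be the $k$-sets with at most one vertex in $I$. No vertex is isolated, and the minimum positive codegree is $n - |I| - (k-2)$. A Hamilton $\ell$-cycle could be cut into $\ceil{n/s}$ runs of at most $s$ consecutive vertices, each contained in an edge. Each run would have at most one vertex in $I$, which is impossible.

\section{Proof of Theorem~\ref{main}}

The proof rests on three lemmas. The connecting lemma joins a collection of segments into one cycle, taking all additional vertices from a good set.

\begin{lemma} \label{connecting}
Let $R$ be a good set, and let $P_1, \dots, P_p$ be disjoint segments in $V \setminus R$, where $2 \leq p \leq \alpha|R|/(2k)$. Then there are sequences $Q_1, \dots, Q_p$ in $R$ such that the ordering $P_1Q_1 \dots P_pQ_p$ gives an $\ell$-cycle in $H$.
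\end{lemma}

\begin{proof}
Write $P_1, \dots, P_p$ around a circle, following each by a gap of at least $k$ and fewer than $2k$ empty places. Choose the lengths of the gaps so that each segment and its gap together take up a multiple of $d$ places. Number the places from the start of $P_1$, and let $\mathcal{I}$ be the family of cyclic intervals of $k$ places that start at a place congruent to $1$ modulo $d$. An interval in $\mathcal{I}$ meets at most one segment, and does so in a subset of a window. Hence the vertices lying in any interval of $\mathcal{I}$ form a face.

We fill the empty places one at a time with distinct vertices of $R$, preserving this property. A given empty place belongs to at most $\ceil{k/d} \leq s$ intervals of $\mathcal{I}$. The vertices already in each of these form a proper face $S$, and we need an unused vertex of $R$ lying in all the corresponding sets $N(S)$. As $R$ is good, these sets have at least
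$$|R| - s(1/s - \alpha/2)|R| \geq \alpha |R| \geq 2kp$$
common vertices in $R$. Fewer than $2kp$ vertices of $R$ have been used, so the place can be filled. When all places are full, every interval of $\mathcal{I}$ holds a face of size $k$, that is, an edge.
\end{proof}

The absorbing lemma provides a tight sequence into which any part of a given small set can be inserted.

\begin{lemma} \label{absorbing}
Let $R \subseteq V$ with $1 \leq |R| \leq \alpha n/k$. There is a tight sequence $A$ of $(2k-2)|R|$ vertices of $V \setminus R$ with the following property. For every $R' \subseteq R$ there is a tight sequence $A'$ with $V(A') = V(A) \cup R'$ which has the same first $k-1$ terms and the same last $k-1$ terms as $A$.
\end{lemma}

\begin{proof}
A tight sequence stays tight when we append a new vertex from $N(S)$, where $S$ is the set of its last $k-1$ terms (or of all its terms, if there are fewer). By~\eqref{degree} and $s \geq 2$, any two sets of the form $N(S)$ have at least $2\alpha n$ common vertices. So we can extend \emph{two} tight sequences by the same new vertex, provided that fewer than $2\alpha n$ vertices have to be avoided.

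Let $R = \{r_1, \dots, r_q\}$. We build $A = X_1Y_1 \dots X_qY_q$ from left to right, where each $X_i$ and each $Y_i$ has $k-1$ terms. While choosing $X_i$ we keep both $A$ and $r_iX_i$ tight. Once $X_i$ is complete, $V(X_i) \cup \{r_i\}$ is an edge, so $X_ir_i$ is also tight. While choosing $Y_i$ we keep both $A$ and $X_ir_iY_i$ tight. At each step we avoid $R$ and the vertices already chosen. These number at most $(2k-1)q < 2\alpha n$, so the construction succeeds.

Given $R'$, obtain $A'$ by inserting each $r_i \in R'$ between $X_i$ and $Y_i$. A set of at most $k$ consecutive terms of $A'$ is consecutive in $X_ir_iY_i$ if it contains $r_i$, and is consecutive in $A$ if it contains no vertex of $R'$. So $A'$ is tight. It begins with $X_1$ and ends with $Y_q$, as $A$ does.
\end{proof}

The path tiling lemma, which we prove in Section~\ref{sec:tiling}, covers any sufficiently large set by few segments. Some of these may be single vertices.

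\begin{lemma} \label{tiling}
Every $W \subseteq V$ with $|W| \geq (1-\alpha/4)n$ can be partitioned into the vertex sets of at most $6kn^{3/4}$ segments.
\end{lemma}

To deduce the theorem we set aside a good reservoir and an absorbing sequence for it, tile everything else, connect the pieces through the reservoir, and absorb the reservoir vertices that were not needed.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{blocks} there is a good set $R$ of size $\lceil n^{7/8} \rceil$. Since $\alpha \geq n^{-1/12}$ and $n$ is large, we have
$$2k|R| \leq \alpha n/4 \qquad \text{and} \qquad 6kn^{3/4} + 1 \leq \alpha|R|/(2k).$$
By the first inequality we may take $A$ as in Lemma~\ref{absorbing}, and then apply Lemma~\ref{tiling} to $V \setminus (R \cup V(A))$. By the second we may apply Lemma~\ref{connecting} to $P_1 := A$ and the segments so obtained. This gives an $\ell$-cycle $C$, with an ordering of the form $AZ$, whose set $R'$ of uncovered vertices is contained in $R$. Both $n$ and $|V(C)|$ are multiples of $d$, and hence so is $|R'|$.

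Let $A'$ be the tight sequence that Lemma~\ref{absorbing} provides for $R'$. Then $A'Z$ is a cyclic ordering of all of $V$. Consider $k$ consecutive vertices in it, starting at a position congruent to $1$ modulo $d$. If they all lie in $A'$, they form an edge because $A'$ is tight. Otherwise they lie in the stretch made up of the last $k-1$ terms of $A'$, then $Z$, then the first $k-1$ terms of $A'$. The same stretch occurs in $AZ$, and the position of each of its vertices has changed by $0$ or $|R'|$, so is unchanged modulo $d$. In this case the $k$ vertices therefore form an edge of $C$. Thus $A'Z$ gives a Hamilton $\ell$-cycle in $H$.
\end{proof}

\section{Path tiling} \label{sec:tiling}

It remains to prove Lemma~\ref{tiling}. Put
$$t := \lfloor n^{1/4} \rfloor \qquad \text{and} \qquad m := st^3 + t^2.$$
Our blocks will have size $m$. As long as a $1/s$ fraction of a good block is unused, the next lemma finds a long segment which takes every $s$th vertex from an arbitrary set $U$ of $t^2$ outside vertices, and all its other vertices from the unused part of the block.

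\begin{lemma} \label{longpath}
Let $B$ be a good set of size $m$, let $X \subseteq B$ with $|X| \geq m/s$, and let $U \subseteq V \setminus B$ with $|U| = t^2$. Then there is a segment consisting of exactly $t$ vertices of $U$ and $(s-1)t$ vertices of $X$.
\end{lemma}

\begin{proof}
Let $G$ be the set of edges of $H$ with one vertex in $U$ and $k-1$ vertices in $X$. Since $B$ is good, every proper face $S$ has $|N(S) \cap X| \geq \alpha m/2$. Starting from a vertex of $U$ and adding vertices of $X$ one at a time, we see that
$$|G| \geq \frac{t^2 (\alpha m/2)^{k-1}}{(k-1)!} > 2kt \cdot \frac{(2m)^{k-1}}{(k-1)!} \geq 2kt \binom{|U \cup X|}{k-1}.$$
The middle inequality holds because $t\alpha^{k-1} \geq n^{1/(4k)}/2$ and $n$ is large. As long as some $(k-1)$-set lies in at least one but fewer than $2kt$ members of $G$, delete those members from $G$. Each $(k-1)$-subset of $U \cup X$ is used at most once, so $G$ is non-empty when the deletions stop. Moreover, we then have:
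\begin{itemize}
\item[($*$)] for all $e \in G$ and $x \in e$ there are at least $2kt$ vertices $y$ with $(e \setminus \{x\}) \cup \{y\} \in G$.
\end{itemize}

We now grow a sequence $z_1, \dots, z_h$ of distinct vertices, with $h \equiv k \pmod d$, such that all its windows of size $k$ belong to $G$, and $z_i \in U$ precisely when $s$ divides $i$. By Observation~\ref{arith} we can start with any member of $G$, ordered so that its vertex in $U$ is $z_s$.

Suppose that $h < st$. Beginning with the edge $\{z_{h-k+1}, \dots, z_h\}$, use~($*$) to exchange its first $d$ vertices, one after another, for vertices not used before. This is possible since fewer than $st + d \leq 2kt$ vertices have to be avoided. We arrive at an edge of $G$ made up of $z_{h-\ell+1}, \dots, z_h$ and $d$ new vertices. Exactly one vertex of this edge is in $U$, and by Observation~\ref{arith}(b) exactly one of $h-\ell+1, \dots, h+d$ is divisible by $s$. So we can label the new vertices $z_{h+1}, \dots, z_{h+d}$ in a way that maintains both properties of the sequence.

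We stop when $h \geq st$. Every window of $z_1, \dots, z_{st}$ then lies in a member of $G$, so this is the required segment.
\end{proof}

We can now carry out the procedure described in the introduction. The term $t^2$ in the definition of $m$ ensures that a set $U$ for Lemma~\ref{longpath} is always available.

\begin{proof}[Proof of Lemma~\ref{tiling}]
By Proposition~\ref{blocks} there are disjoint good sets $B_1, \dots, B_L \subseteq W$ of size $m$ which cover all but fewer than $m$ vertices of $W$. We choose disjoint segments in rounds $i = 1, \dots, L-1$. In round $i$ we choose $t^2$ segments, one at a time, each consisting of $t$ vertices of $B_i$ and $(s-1)t$ vertices of $B_{i+1}$.

To see that this can be done, consider any moment in round $i$. At most $(s-1)t^3$ vertices of $B_i$ were covered in earlier rounds, and at most $t^3$ have been covered in this one, so $B_i$ has at least $t^2$ uncovered vertices. The block $B_{i+1}$ was untouched before this round, so at most $(s-1)t^3 \leq (1-1/s)m$ of its vertices are covered. Hence Lemma~\ref{longpath} supplies the next segment, with $U$ a set of $t^2$ uncovered vertices of $B_i$ and with $X$ the uncovered part of $B = B_{i+1}$.

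After the last round, each of $B_2, \dots, B_{L-1}$ has exactly $m - st^3 = t^2$ uncovered vertices. So at most $Lt^2 + 3m$ vertices of $W$ are uncovered, and we make each of them a segment by itself. As $L \leq n/t^3$, the total number of segments is at most
\[
2Lt^2 + 3m \leq \frac{2n}{t} + 3(k+1)t^3 \leq (3k+7)n^{3/4} \leq 6kn^{3/4}. \qedhere
\]
\end{proof}

\end{document}
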